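\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\renewcommand{\wr}{\,{\sf wr}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Neighbour transitive codes of arbitrary minimum distance]{Alphabet almost simple neighbour transitive codes of arbitrary minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

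\begin{abstract}
Gillespie and Praeger studied alphabet almost simple neighbour transitive codes under two hypotheses: the minimum distance $\delta$ is at least $3$, and the group has a non-trivial kernel $K$ on entries. They found an explicit subcode whose translates partition the code. We remove the hypothesis on $\delta$ and describe the whole code. For $\delta\le2$ there are four explicit families, including one built from symmetric designs and one from full factorial designs. For $\delta\ge3$ we give a construction which produces exactly the codes in question. We also show that the hypothesis on $K$ is unnecessary for $\delta=2$, and for $\delta=1$ provided that the code contains no maximal clique. For $\delta=3$ the code is a product of repetition codes or a frequency permutation array, whatever $K$ may be, and this fails for $\delta=4$.
\end{abstract}
\maketitle

\section{Introduction}

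Let $Q$ be an alphabet of size $q$ and let $M=\{1,\dots,m\}$. A \emph{code} is a set $C$ of vertices of the Hamming graph $\Gamma=H(m,q)$ on $Q^M$. We have $\Aut(\Gamma)=B\rtimes S_m$ with $B=S_q^m$, and codes in the same $\Aut(\Gamma)$-orbit are \emph{equivalent}. Write $\delta=\delta(C)$ for the minimum distance of $C$ and $C_i$ for the set of vertices at distance $i$ from $C$. The members of $C_1$ are the \emph{neighbours} of $C$.

For $X\le\Aut(\Gamma)$, the code is \emph{$X$-neighbour transitive} if $C$ and $C_1$ are $X$-orbits. As in \cite{GP}, it is \emph{alphabet almost simple} if, in addition, $X$ is transitive on $M$ and the group $X_1^Q$ induced on $Q$ by the stabiliser of the first entry is $2$-transitive and almost simple. This forces $q\ge5$. We put $K=X\cap B$.

Gillespie and Praeger \cite[Theorem 1.1]{GP} showed that if $K\ne1$ and $\delta\ge3$, then such a code is a union of translates of an explicitly known $\soc(K)$-orbit. Their theorem does not say which unions occur, and it does not apply if $\delta\le2$ or $K=1$. We take up these three questions.

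A word is \emph{balanced} if all $q$ symbols occur in it equally often, and a \emph{frequency permutation array} is a code of balanced words. We write $\Prod_t(C)=C\times\dots\times C$ ($t$ factors) and $\Rep_\mu(C)=\{(\alpha,\dots,\alpha):\alpha\in C\}$ ($\mu$ copies). We need the following codes.
\begin{itemize}
\item $\Rep(k,q)$ consists of the constant words of length $k$, and $\Inj(k,q)$ of the words of length $k$ with no repeated symbol.
\item A \emph{flag code} in $H(2,q)$ consists of all incident, or of all non-incident, point--block pairs of one of these symmetric designs on $q$ points: the points and hyperplanes of a Desarguesian projective space of dimension at least $2$, the $2$-$(11,5,2)$ design, or Higman's $2$-$(176,50,14)$ design.
\item The \emph{factorial code} $\Fact(\ell,\lambda,q)$ consists of the $\ell\times\lambda q^\ell$ arrays in which each element of $Q^\ell$ occurs exactly $\lambda$ times as a column. Its length is $\ell\lambda q^\ell$.
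\item The \emph{transposed code} $D^*$ of an \emph{admissible} set $D$ is described in Definition \ref{adm}.
\end{itemize}

\begin{theorem}\label{main}
Let $C$ be an alphabet almost simple $X$-neighbour transitive code with $K\ne1$. Then, up to equivalence, the following hold.
\begin{itemize}
\item[(i)] If $\delta=1$, then $C=\Prod_t(\Inj(k,q))$ with $2\le k<q$, or $C=\Prod_t(F)$ for a flag code $F$.
\item[(ii)] If $\delta=2$, then $C=\Prod_t(\Rep(2,q))$ or $C=\Prod_t(\Fact(\ell,\lambda,q))$.
\item[(iii)] If $\delta\ge3$, then $C=\Rep_\mu(D^*)$ with $D$ admissible. Moreover $C$ is $\Prod_t(\Rep(\delta,q))$ or a frequency permutation array.
\end{itemize}
Conversely, for $q\ge5$, every code in {\rm(i)} or {\rm(ii)}, and every code $\Rep_\mu(D^*)$ with $D$ admissible other than the complete code $Q^M$, is alphabet almost simple neighbour transitive for a group with $K\ne1$.
\end{theorem}

A \emph{line} is a maximal clique of $\Gamma$, that is, a set of $q$ words agreeing outside one entry. Our second result makes no assumption on $K$.

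\begin{theorem}\label{noK}
Let $C$ be any alphabet almost simple $X$-neighbour transitive code.
\begin{itemize}
\item[(i)] If $\delta=1$ and $C$ contains no line, then $C$ is as in Theorem \ref{main}{\rm(i)}.
\item[(ii)] If $\delta=2$, then $C$ is as in Theorem \ref{main}{\rm(ii)}.
\item[(iii)] If $\delta=3$, then $C$ is equivalent to $\Prod_t(\Rep(3,q))$ or to a frequency permutation array.
\end{itemize}
For every odd $q\ge5$ there is such a code with $\delta=4$ which is equivalent neither to a product of repetition codes nor to a frequency permutation array.
\end{theorem}

Section \ref{prelim} contains the tools and Section \ref{examples} the constructions. In Section \ref{structure} we find a block of entries on which $X$ acts diagonally. Section \ref{two} treats $\delta=2$. The theorems are proved in Section \ref{proofs}, apart from the example with $\delta=4$, which is in Section \ref{another}.

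\subsection{Earlier work}
The closest results are \cite{GP} and the classification of diagonally neighbour transitive codes in \cite{diag}. The latter allows any $\delta$, but it assumes that $X\le S_q\times S_m$, and it leaves the frequency permutation arrays undetermined. See \cite{HP} for a survey of the area. We take from \cite{GP} the use of Scott's Lemma and of projections, and Lemma \ref{pattern} adapts the result of \cite{diag} to blocks.

Gillespie and Hawtin \cite{GH} used \cite{GP} to treat codes with $\delta\ge3$ for which $C_2$ is also an $X$-orbit. In \cite[Section 3]{GH} they list the alphabet almost simple case with $\delta=2$ as outstanding, for $X$ primitive on $M$. We settle it without assuming primitivity.

\begin{corollary}\label{cor}
If $C$ is alphabet almost simple $X$-neighbour transitive, $\delta=2$, and $C_2$ is an $X$-orbit, then $C$ is equivalent to $\Prod_t(\Rep(2,q))$ for some $t\ge2$.
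\end{corollary}

These products do have the stated properties \cite[Section 4]{GH}.

\subsection{Limits of the results}
Theorem \ref{main}(iii) is an exact parametrisation, not a list. Example \ref{universal} shows that its codes encode all neighbour transitive codes with $\delta\ge3$ and $q\ge5$, including those of affine type. We do not classify the codes with $K=1$ and $\delta\ge3$, and we have not decided whether the condition on lines in Theorem \ref{noK}(i) is needed. Through the results quoted in Section \ref{groups}, our proofs depend on the classification of finite simple groups.

\section{Definitions and Preliminaries}\label{prelim}

The group $\Aut(\Gamma)$ acts faithfully on the set $M\times Q$ of \emph{slots}. A \emph{move} from a word $\alpha$ is a triple $(\alpha,i,b)$ with $i\in M$ and $b\ne\alpha_i$. Its \emph{result} is the word obtained by writing $b$ in entry $i$.

If $C$ is $X$-neighbour transitive and $\delta\ge3$, then each neighbour results from a unique move, so $X$ is transitive on the moves from $C$. Conversely, if $X\le\Aut(C)$ is transitive on these moves, then either $C$ is complete, or $\delta\ge2$ and $C$ is $X$-neighbour transitive.

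\subsection{Projection codes}
Suppose that $X$ is transitive on $M$. A \emph{block} is a block of imprimitivity in $M$, possibly a trivial one. For a block $S$, let $\pi_S$ denote restriction of words to $S$, and let $X(S)$ be the group induced by the stabiliser $X_S$ on the Hamming graph $H(S,q)$. The next lemma is a version of \cite[Proposition 3.4]{GP} that holds for every $\delta$.

\begin{lemma}\label{proj}
Let $C$ be $X$-neighbour transitive, let $S$ be a block such that $X(S)$ is intransitive on $Q^S$, and put $O=\pi_S(C)$.
\begin{itemize}
\item[(i)] $O$ is $X(S)$-neighbour transitive.
\item[(ii)] If the result of a move from $C$ at an entry of $S$ projects into $O$, then it lies in $C$.
\item[(iii)] If $\delta\le3$ then $\delta(O)\le\delta$. Also $\delta(O)=1$ only if $\delta=1$.
\item[(iv)] If $\delta\ge3$, then $X(S)$ is transitive on the moves from $O$.
\end{itemize}
\end{lemma}

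\begin{proof}
Define the \emph{type} of a word on a translate of $S$ to be its orbit under $X$. Each vertex of $\Gamma$ has a multiset of types, one for each translate. This multiset is constant on $C$ and constant on $C_1$.

There are at least two types and $H(S,q)$ is connected. So some word of each type, and hence every word of that type, is adjacent to a word of another type. Thus every codeword admits a type-changing move on every translate of $S$. The result has a different multiset, and so lies in $C_1$. Comparing the two multisets, we see that all type-changing moves from $C$ replace one fixed type by another fixed type. Hence all restrictions of codewords have the same type, and (i) follows. A type-preserving move cannot give a member of $C_1$, which proves (ii).

By (ii), $\delta(O)=1$ implies $\delta=1$, and the converse is clear. If $\delta\in\{2,3\}$, then $\delta(O)\ge2$, so two codewords at distance $\delta$ differ on just one translate of $S$. This gives (iii). For (iv), note that an element of $X$ mapping one move in $S$ to another stabilises $S$.
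\end{proof}

\subsection{Group actions}\label{groups}
Let $T$ be the socle of an almost simple $2$-transitive group on $Q$. We use the following facts; see \cite[Table 7.4]{Cam} and \cite{Kan}. The group $N_{S_q}(T)$ embeds in $\Aut(T)$ with index at most $2$. If the index is $2$, then $\Aut(T)$ acts on a set $Q\cup Q'$, interchanging two $T$-orbits of size $q$, and one of the following holds.
\begin{itemize}
\item[(a)] $(T,q)=(A_6,6)$ or $(M_{12},12)$, and $T$ is transitive on $Q\times Q'$.
\item[(b)] $T$ is $\PSL_d(f)$ with $d\ge3$, $\PSL_2(11)$, $A_7$ or $HS$. It has two orbits on $Q\times Q'$, which are complementary flag codes and are both $\Aut(T)$-invariant. All flag codes arise in this way.
\end{itemize}
The $2$-transitive actions of $A_n$ with $n\ge5$, other than the natural one, have $(n,q)=(5,6)$, $(6,6)$, $(6,10)$, $(7,15)$ or $(8,15)$.

\begin{theorem}[Mar\'oti {\cite[Corollaries 1.1, 1.2, 1.4]{Mar}}]\label{maroti}
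Let $P$ be a primitive group of degree $r$ not containing $A_r$. Then $|P|<3^r$, and $|P|<r^{\sqrt r}$ unless $P$ is $3$-transitive. If $|P|>2^{r-1}$, then $P$ is one of $24$ groups. Those of degree at least $10$ are four subgroups of $\mathrm{P\Gamma L}_2(9)$ $(r=10)$, $M_{11}$ $(r=11,12)$, $M_{12}$ $(r=12)$, $\PSL_3(3)$ $(r=13)$, $\PSL_4(2)$ $(r=15)$, $2^4{:}A_7$ and $\AGL_4(2)$ $(r=16)$, $M_{23}$ $(r=23)$ and $M_{24}$ $(r=24)$. Among the rest, only $\AGL_3(2)$ has insoluble point stabilisers.
\end{theorem}

We use the following relabelling twice. Let $H_0\le H\le X$, and suppose that an $X$-set maps equivariantly onto the coset space of $H_0$, with fibre $Z$ over $H_0$. Suppose that the action of $H_0$ on $Z$ extends to an action $\psi$ of $H$ on $Z$. For $z\in Z$ and $x\in H$, give the point $z^x$ the label $z^{\psi(x)}$. This is well defined, and each $x\in H$ then acts as $\psi(x)$ on the labels of all the fibres over cosets in $H$. Coset representatives for $H$ carry these labels to the other fibres.

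Now let $T$ be any non-abelian simple group. Let a finite group $X$ act transitively on a set $I$, let $H$ be the stabiliser of $\omega\in I$, and let $\varphi:H\to\Aut(T)$ be a homomorphism whose image contains $T$. A choice of coset representatives gives the induced homomorphism $X\to\Aut(T)\wr\Sym(I)$. For a block $\Sigma\subseteq I$ containing $\omega$, let $G(\Sigma)$ be the image of $X_\Sigma$ in $\Aut(T)\wr\Sym(\Sigma)$. Call $\Sigma$ \emph{full} if $G(\Sigma)\ge T^\Sigma$. In that case $T^\Sigma$ has trivial centraliser and is the unique minimal normal subgroup of $G(\Sigma)$. The hypothesis of the next lemma is familiar from twisted wreath products \cite{Bad}.

\begin{lemma}\label{full}
Suppose that $\varphi$ extends to no subgroup of $X$ properly containing $H$.
\begin{itemize}
\item[(i)] If $G(\Sigma)\cap\Aut(T)^\Sigma\ne1$, then $\Sigma$ is full.
\item[(ii)] If $I$ is not full, then there are blocks $\Sigma'\subsetneq\Sigma$ containing $\omega$ such that $\Sigma'$ is full and $G(\Sigma)$ acts faithfully and primitively on the translates of $\Sigma'$ in $\Sigma$.
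\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $E\le\Aut(T)^\Sigma$ be a minimal normal subgroup of $G(\Sigma)$. Each coordinate projection of $E$ is non-trivial and normalised by $T$, so it contains $T$. It is also a direct product of simple groups, so it equals $T$. By Scott's Lemma \cite[p.~328]{Sco}, $E$ is a direct product of full diagonal subgroups whose supports partition $\Sigma$. The support $\Sigma_0$ containing $\omega$ is a block, and the conjugation action of $X_{\Sigma_0}$ on the corresponding factor extends $\varphi$. Hence $\Sigma_0=\{\omega\}$ and $E=T^\Sigma$.

(ii) The block $\{\omega\}$ is full. Let $\Sigma$ be a minimal block containing $\omega$ that is not full, and let $\Sigma'$ be a maximal block with $\omega\in\Sigma'\subsetneq\Sigma$. The action on the translates of $\Sigma'$ is primitive. Suppose that its kernel contains a minimal normal subgroup $E$ of $G(\Sigma)$. The image of $E$ in $G(\Sigma')$ is non-trivial and normal, so it contains $T^{\Sigma'}$. This image is a direct product of simple groups and $T^{\Sigma'}$ has trivial centraliser, so the image equals $T^{\Sigma'}$. Therefore $E$ fixes $\Sigma'$ pointwise, and by normality it fixes $\Sigma$ pointwise. This contradicts (i).
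\end{proof}

\subsection{The size of a code}
Neighbour transitive codes of small minimum distance are exponentially large. We prove this by revealing the entries in a random order, as in Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}. Put
\[
\beta_1=\frac{nq}4\min\{q^{n/2},(q-2)2^n\},\qquad \beta_2=n(q-1)q^{n/3}.
\]

\begin{lemma}\label{size}
Let $O$ be a code in $H(n,q)$ with $n\ge6$ and $q\ge5$, and let $P\le\Aut(O)$.
\begin{itemize}
\item[(i)] Suppose that for every move $(\alpha,i,b)$ from $O$ there is an entry $j$ with $\alpha_j=b$ such that interchanging entries $i$ and $j$ of $\alpha$ gives a codeword. Then $|O|\ge(q!)^{n/q}$.
\item[(ii)] If $P$ is transitive on the moves from $O$ and $\delta(O)\le3$, then $|P|\ge\beta_2$.
\item[(iii)] If $O$ is $P$-neighbour transitive, $P$ is transitive on slots, $\delta(O)\le2$, and $O$ contains no line, then $|P|\ge\beta_1$.
\end{itemize}
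\end{lemma}

\begin{proof}
Order the entries. Call a symbol \emph{available} at $(\alpha,i)$ if it occurs in entry $i$ of a codeword that agrees with $\alpha$ on all earlier entries. Let $a_i(\alpha)$ be the number of available symbols. Choosing available symbols successively at random shows that $\sum_{\alpha\in O}\prod_i a_i(\alpha)^{-1}=1$. By the inequality of the means,
\begin{equation}\label{entropy}
\log|O|\ge\sum_i\mathbb E\log a_i(\alpha),
\end{equation}
where $\alpha\in O$ is uniformly random. We may take the order to be uniformly random as well.

(i) For given $\alpha$ and $i$, choose one entry $j$ for each $b\ne\alpha_i$. These $q-1$ entries are distinct, and $b$ is available if its entry comes after $i$. The number that come after $i$ is uniform on $\{0,\dots,q-1\}$. So $\mathbb E\log a_i\ge q^{-1}\log q!$.

(ii) For each move $(\alpha,i,b)$, some codeword within distance $3$ of $\alpha$ has $b$ in entry $i$. So $b$ is available with probability at least $1/3$. Concavity of $\log$ on $[1,q]$ gives $\mathbb E\log a_i\ge\frac13\log q$. Finally, $|P|\ge n(q-1)|O|$.

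(iii) Let $u$ be the number of lines through a neighbour that meet $O$. Suppose first that $u=1$. Every line meeting $O$ contains a neighbour, and the codewords adjacent to that neighbour are exactly those on the line. So all these lines contain the same number $w<q$ of codewords, and $w\ge2$ since $\delta(O)\le2$. Thus $a_i\ge w$ always, while $a_i=q$ for the first entry. Hence $|O|\ge qw^{n-1}$ and
\[
|P|\ge|O_1|=|O|\,n(q-w)/w\ge nq(q-w)w^{n-2}\ge nq(q-2)2^{n-2}.
\]

Now let $u\ge2$, and let $w=w(\alpha,i)$ count the codewords on the line through $\alpha$ in direction $i$. Their $w$ symbols are always available at $(\alpha,i)$. Each other symbol gives a neighbour, which is adjacent to codewords in $u-1$ further directions. That symbol is available if one of these directions comes after $i$, which has probability $1-1/u$. By concavity on $[w,q]$, the mean of $\log a_i(\alpha)$ over all orders is at least $\log q-u^{-1}\log(q/w)$.

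Let $x\in[1,q]$ be the geometric mean of $q/w(\alpha,i)$ over all $(\alpha,i)$, and put $y=n/u\in[1,n/2]$. Then \eqref{entropy} gives $|O|\ge q^nx^{-y}$. Counting neighbours on lines that meet $O$ gives
\[
u|O_1|=\sum_{\alpha,i}\Bigl(\frac q{w(\alpha,i)}-1\Bigr)\ge n|O|(x-1).
\]
If $x\le2$, then $|P|\ge|O|\ge q^n2^{-n/2}\ge\frac n4q^{n/2+1}$. If $x\ge2$, then
\[
|P|\ge|O_1|\ge\tfrac12q^nyx^{1-y}\ge\tfrac12q^nyq^{1-y}\ge\tfrac n4q^{n/2+1},
\]
because $yq^{1-y}$ is decreasing for $y\ge1$.
\end{proof}

\section{Constructions of neighbour transitive codes}\label{examples}

If $C$ is $X$-neighbour transitive, then $\Prod_t(C)$ is $(X\wr S_t)$-neighbour transitive with the same minimum distance \cite[Lemma 3.1]{GP}. If $X$ is transitive on the moves from $C$, then $X\times S_\mu$ is transitive on the moves from $\Rep_\mu(C)$, and the minimum distance is multiplied by $\mu$. Both constructions preserve the group induced on the alphabet and the property $K\ne1$.

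\begin{example}\label{basic}
Let $q\ge5$. The codes $\Rep(k,q)$ with $k\ge2$, and $\Inj(k,q)$ with $2\le k<q$, are $(S_q\times S_k)$-neighbour transitive \cite{diag}.

A flag code has $\delta=1$, and its set of neighbours is its complement. By (b) of Section \ref{groups}, it is $\Aut(T)$-neighbour transitive with $K=N_{S_q}(T)$.

For $\Fact(\ell,\lambda,q)$, put $n=\lambda q^\ell$ and $X=(S_q\wr S_\ell)\times S_n$, where $S_n$ permutes the columns. Then $S_n$ is transitive on the code. The stabiliser of a codeword permutes equal columns arbitrarily, and it induces $S_q\wr S_\ell$ on the set $Q^\ell$ of distinct columns. As $H(\ell,q)$ is arc-transitive, $X$ is transitive on moves. All rows are balanced, so $\delta\ge2$, and interchanging two columns that differ in one row shows that $\delta=2$. Here $K=S_q^\ell$ and $X_1^Q=S_q$.
\end{example}

\subsection{Transposed codes}
Let $T$ be the socle of an almost simple $2$-transitive group on $Q$. Let $A$ be $N_{S_q}(T)$ or $\Aut(T)$, and put $e=|A:N_{S_q}(T)|$. Let $A$ act on $\Omega$, where $\Omega=Q$ if $e=1$ and $\Omega=Q\cup Q'$ if $e=2$. For $\ell\ge1$, the group $A\wr S_\ell$ acts on $\{1,\dots,\ell\}\times\Omega$. Its normal subgroup $N=T^\ell$ has $e\ell$ orbits of size $q$, which we call \emph{alphabets}.

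For $r\ge1$, let $\Lambda$ be the disjoint union of the Hamming graphs of length $r$ over these alphabets. The following group acts on $\Lambda$:
\[
W=\{(g_1,\dots,g_r)\sigma\in(A\wr S_\ell)\wr S_r:\ g_1N=\dots=g_rN\}.
\]

\begin{definition}\label{adm}
A set $D$ of vertices of $\Lambda$ is \emph{admissible} if it meets every component of $\Lambda$ and its stabiliser $W_D$ is transitive on the moves from $D$. Its \emph{transposed code} is
\[
D^*=\{c(s,h):1\le s\le r,\ h\in N\},\qquad c(s,h)=(u_s^{\,h})_{u\in D}.
\]
The entries of $D^*$ are indexed by $D$, and entry $u$ uses the alphabet containing $u_1,\dots,u_r$.
\end{definition}

If $e=\ell=1$, then $D$ is a code in $H(r,q)$, and $D^*$ is obtained by transposing the array of its codewords and closing under $T$.

\begin{proposition}\label{transp}
If $D$ is admissible and $\Rep_\mu(D^*)$ is not complete, then $\Rep_\mu(D^*)$ is alphabet almost simple neighbour transitive for a group with $K\ne1$.
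\end{proposition}

\begin{proof}
For $w=(g_1,\dots,g_r)\sigma\in W_D$ and $g\in g_1N$, let $x(w,g)$ map the slot $(u,a)$ to $(u^w,a^g)$. These maps form a group $X$, and the maps $x(1,h)$ with $h\in N$ show that $K\ne1$. Since $(u^w)_{s^\sigma}=u_s^{g_s}$, we have
\[
c(s,h)^{x(w,g)}=c(s^\sigma,g_s^{-1}hg),\qquad g_s^{-1}hg\in N.
\]
So $X$ preserves $D^*$. Using $N$, we can bring any two moves from $D^*$ to the form $(c(s,1),u,b)$ and $(c(s',1),u',b')$. Choose $w\in W_D$ mapping $(u,s,b)$ to $(u',s',b')$. Then $x(w,g_s)$ maps the first move to the second.

Thus $X$ is transitive on moves. Every symbol occurs in every entry, so $X$ is transitive on entries and the stabiliser of an entry is $2$-transitive on its alphabet. The group induced there contains and normalises $T$, so it is almost simple. Now pass to $\Rep_\mu(D^*)$.
\end{proof}

\begin{example}\label{universal}
Let $E$ be any neighbour transitive code in $H(r,q)$ with $q\ge5$ and $\delta(E)\ge3$. Put
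\[
E^\sharp=\{(u_s^{\,g})_{u\in E}:1\le s\le r,\ g\in S_q\}.
\]
The calculation above shows that $S_q\times\Aut(E)$ is transitive on the moves from $E^\sharp$. So $\Rep_3(E^\sharp)$ is one of the codes in Theorem \ref{main}(iii). Up to renaming symbols, the words of $E^\sharp$ are the columns of the array of codewords of $E$. Hence $E$ can be read off from $E^\sharp$, up to equivalence and repetition of entries.
\end{example}

\section{The structure of $X$}\label{structure}

In Sections \ref{structure}--\ref{proofs}, $C$ is an alphabet almost simple $X$-neighbour transitive code and $T=\soc(X_1^Q)$. Call a block $J\ni1$ \emph{diagonal} if the action of $X_1$ on $Q$ extends to $X_J$. After the relabelling of Section \ref{groups}, we then have $X\le(S_q\times S_k)\wr S_{m/k}$, where $k=|J|$. Every smaller block containing $1$ is also diagonal.

\begin{lemma}\label{pattern}
Let $J$ be a diagonal block of size $k\ge2$. After relabelling, one of the following holds.
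\begin{itemize}
\item[(i)] Every codeword is constant on every translate of $J$.
\item[(ii)] $k<q$ and $C=\Prod_{m/k}(\Inj(k,q))$.
\item[(iii)] Every codeword is balanced on every translate of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
For a word on $J$, let $f_a$ be the frequency of the symbol $a$. The function $\Phi=\sum_af_a^2$ is non-constant and $X(J)$-invariant. So Lemma \ref{proj} applies, and $\Phi$ is constant on $O=\pi_J(C)$ and on $O_1$. Replacing an $a$ by $b$ changes $\Phi$ by $2(f_b-f_a+1)$. Hence, for a word of $O$, the numbers $f_b-f_a+1$ with $a\ne b$ and $f_a>0$ take at most one non-zero value $c$.

If only one symbol occurs, then (i) holds. Otherwise, taking two symbols with $f_b\ge f_a>0$ shows that $c>0$. If all symbols occur, then $|f_a-f_b|=c-1$ for all $a\ne b$, and (iii) follows since $q\ge3$.

If some symbol is missing, then $1-f_a\in\{0,c\}$ whenever $f_a>0$. So $k<q$ and $O\subseteq\Inj(k,q)$. Moves within $\Inj(k,q)$ preserve $\Phi$, so they stay in $O$, and by Lemma \ref{proj}(ii) they take codewords to codewords. Since $\Inj(k,q)$ induces a connected subgraph, (ii) holds.
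\end{proof}

Regard the action of $X_1$ on $Q$ as a homomorphism $\varphi:X_1\to\Aut(T)$. Extend it to a subgroup $H\ge X_1$ in such a way that it extends no further. Then $H=X_U$ for a block $U\ni1$. Let $I$ be the set of translates of $U$, and put
\[
\ell=|I|,\qquad A=\varphi(H)N_{S_q}(T),\qquad e=|A:N_{S_q}(T)|.
\]
The preimage of $N_{S_q}(T)$ in $H$ is $X_{J_0}$ for a diagonal block $J_0$ with $|U|=e|J_0|$.

Let $\rho:X\to A\wr S_\ell$ be the induced homomorphism. By relabelling, we identify the symbols in each entry with one of the $e\ell$ alphabets of Section \ref{examples}, using one alphabet for each translate of $J_0$, so that
\begin{equation}\label{rho}
(i,a)^x=(i^x,a^{\rho(x)})\qquad\text{for all slots $(i,a)$ and all $x\in X$}.
\end{equation}
In particular $\rho$ is injective on $K$. If $K\ne1$, then $I$ is full by Lemma \ref{full}(i). The normal subgroup $\rho(K)$ of $\rho(X)$ then contains $T^\ell$, so
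\begin{equation}\label{N}
K\ne1\quad\Longrightarrow\quad\text{$K$ has a normal subgroup $N$ with $\rho(N)=T^\ell$.}
\end{equation}
Since $\rho$ is injective on $K$, this $N$ is normal in $X$, and we identify it with $T^\ell$.

We shall show that there is usually a diagonal block with at least two entries. One action needs a separate argument.

\begin{lemma}\label{natural}
Let $r\ge6$. Identify the vertices of $H(r,r-1)$ with the maps from $\{1,\dots,r\}$ to itself that have no fixed point, and let $P=A_r$ or $S_r$ act by conjugation. Then $P$ is intransitive on vertices, and any $P$-neighbour transitive code consists of all the fixed-point-free involutions. Such a code has minimum distance $4$.
\end{lemma}

\begin{proof}
For a map $f$, let $d_a=|f^{-1}(a)|$. The function $\sum_ad_a^2$ is invariant and non-constant. Let $f$ be a codeword. As in Lemma \ref{pattern}, the numbers $d_b-d_{f(i)}+1$ with $b\notin\{i,f(i)\}$ take at most one non-zero value.

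Suppose that $f$ is not a permutation. Choose $b$ with $d_b=0$, and $a$ with $d_a\ge2$ maximal. Redirecting some $i\in f^{-1}(a)\setminus\{b\}$ to $b$ gives a negative value, so no value is positive. Hence $f(i)=a$ for all $i\ne a$, since otherwise we could redirect $i$ to $a$. But then both $3-r$ and $2-r$ occur as values, a contradiction.

So $f$ is a permutation and every move gives a neighbour. All neighbours have the same number of points not lying on cycles. Let $i$ lie on a cycle of $f$ of length $L$. Redirecting $i$ to another cycle leaves $L$ such points. Redirecting it to $f^j(i)$, with $2\le j<L$, leaves $j-1$. It follows that all cycles have length $2$. Finally, $P$ is transitive on these involutions, and their minimum distance is $4$.
\end{proof}

\begin{proposition}\label{diagonal}
Suppose that $K\ne1$, or that $\delta\le3$ and $C$ contains no line. Then either there is a diagonal block with at least two entries, or $C$ is equivalent to $\Prod_\ell(F)$ for a flag code $F$.
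\end{proposition}

\begin{proof}
Assume that $\{1\}$ is the only diagonal block. Then $|U|=e$, and $\rho$ is faithful.

Suppose first that $I$ is full, so that $T^\ell\le X$. As $X$ is intransitive on vertices, we have $e=2$ and case (b) of Section \ref{groups} holds. By Lemma \ref{proj}, $\pi_U(C)$ is a flag code $F$. So $C$ lies in a product of codes equivalent to $F$. The group $T^\ell$ is transitive on this product, so $C$ is the whole product.

Now suppose that $I$ is not full. Then $K=1$ by \eqref{N}, so $\delta\le3$ and $C$ contains no line. Take $\Sigma'\subset\Sigma$ as in Lemma \ref{full}(ii). Let $S$ be the union of the members of $\Sigma$, and put $n=|S|$. The group $P=X(S)\cong G(\Sigma)$ is primitive of some degree $r\le n$, and its point stabiliser has at least $|\Sigma'|$ composition factors isomorphic to $T$. In particular $r\ge6$.

If $P$ is transitive on $Q^S$, then $|P|\ge q^n\ge\beta_1$. Otherwise Lemma \ref{proj} applies to $O=\pi_S(C)$. It shows that $O$ is $P$-neighbour transitive, has $\delta(O)\le\delta$, and contains no line. By Lemma \ref{size}, in all cases either
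\begin{itemize}
\item[(1)] $|P|\ge\beta_1$, or
\item[(2)] $P$ is transitive on the moves from $O$, and $|P|\ge\beta_2$.
\end{itemize}

We have $\beta_1>2^r$ and $\beta_2\ge4r\,5^{r/3}$. The last number exceeds $2^{r-1}$ for $r\le36$, and it exceeds $r^{\sqrt r}$ for $r\ge37$. The $3$-transitive groups of degree at least $37$ with insoluble point stabiliser are $A_r$, $S_r$ and $\AGL_d(2)$. So, by Theorem \ref{maroti}, $P$ is one of
\[
A_r,\quad S_r,\quad \AGL_d(2),\quad 2^4{:}A_7,\quad \PSL_4(2),\quad M_{11},\quad M_{12},\quad M_{23},\quad M_{24}.
\]
In each case the point stabiliser has just one non-abelian composition factor. Hence $\Sigma'=\{U\}$, that factor is $T$, and $n=er$.

If $P$ is affine, then it retracts onto its point stabiliser, so $\varphi$ extends to $X_S$. This contradicts the choice of $H$.

Suppose that $P\ge A_r$, so that $T=A_{r-1}$. If $T$ acts naturally on $Q$, then $e=1$ and $P$ acts as in Lemma \ref{natural}, contrary to $\delta(O)\le3$. If $r=q=6$, then $e=1$ and the action on $Q$ extends to $P$, by the outer automorphism of $S_6$. So $S$ is diagonal, a contradiction. The other possibilities have $r=7$ and $q\in\{6,10\}$, or $r\in\{8,9\}$ and $q=15$. If $P=S_9$ then $e=2$, since $S_8$ has no transitive action of degree $15$.

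The table lists all the remaining groups. Its last two columns use the fact that $\beta_1$ and $\beta_2$ increase with $n$ and $q$.
\[
\begin{array}{c|c|cc|cc}
P&|P|\le&n\ge&q\ge&\beta_1\ge&\beta_2\ge\\ \hline
A_7,\ S_7&5040&7&6&5376&\text{see below}\\
A_8,\ S_8&40320&8&15&99840&10^5\\
A_9&181440&9&15&224640&425250\\
S_9&362880&18&15&10^8&10^9\\
M_{11}&7920&11&6&10^5&39000\\
M_{12}&95040&12&11&10^6&10^6\\
\PSL_4(2)&20160&15&7&10^6&10^6\\
M_{23},\ M_{24}&244823040&23&22&10^{10}&10^{12}
\end{array}
\]
Only case (2) with $r=7$ survives. There the stabiliser in $P$ of a word of $O$ has order divisible by $7(q-1)$, that is, by $35$ or $63$. Such a subgroup of $S_7$ contains $A_7$. So $|O|\le2$, whereas $|O|\ge q$.
\end{proof}

\section{Building blocks for minimum distance two}\label{two}

In this section $\delta=2$, and $J$ is minimal among the diagonal blocks with at least two entries. We assume that Lemma \ref{pattern}(iii) holds, and write $|J|=n=pq$. The group $Y$ induced by $X_J$ on the entries in $J$ is primitive.

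Some neighbour is adjacent to two codewords, so every neighbour is. Since codewords are balanced on the translates of $J$, this has the following consequence.
\begin{itemize}
\item[($*$)] For every move $(\alpha,i,b)$ from $C$ there is an entry $j$, in the same translate of $J$ as $i$, such that $\alpha_j=b$ and interchanging entries $i$ and $j$ of $\alpha$ gives a codeword.
\end{itemize}
We call such an interchange a \emph{swap}. Property ($*$) passes to the projection onto any block containing $J$, and Lemma \ref{proj} applies to all these projections.

If $p=1$, then every transposition within a translate of $J$ is a swap, so $C=\Prod_{m/q}(\Fact(1,1,q))$. From now on let $p\ge2$, so that $n\ge10$.

\begin{lemma}\label{giant}
$Y\ge A_n$.
\end{lemma}

\begin{proof}
Put $O=\pi_J(C)$. By Lemma \ref{size}(i), $|O|\ge(q!)^p$. A neighbour of $O$ is adjacent to at most $p+1$ words of $O$, and $X(J)\le S_q\times Y$ is transitive on $O_1$. Hence
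\[
|Y|\ge\frac{|O|\,pq(q-1)}{(p+1)\,q!}\ge\tfrac23q(q-1)(q!)^{p-1}>2^{n-1}.
\]
Suppose that $Y\not\ge A_n$. Theorem \ref{maroti} gives $n\in\{10,12,15,16,24\}$. For these degrees the lower bound for $|Y|$ is at least $1600$, $14400$, $192000$, $1505280$ and $7\cdot10^9$, respectively. This leaves only $Y=M_{12}$, with $q=6$ and $p=2$.

In this case each word partitions the $12$ entries according to their symbols. The words of $O$ give a $Y$-orbit $\mathcal P$ of perfect matchings. The words of $O_1$ give a $Y$-orbit $\mathcal U$ of partitions of shape $(3,1,2,2,2,2)$. Two edges of a matching can be \emph{switched}, that is, paired differently, in two ways. By ($*$), for any two edges of a member of $\mathcal P$, at least one of the two switches lies in $\mathcal P$.

The group $Y$ preserves a Steiner system $S(5,6,12)$. For a $4$-set $F$, the four hexads containing $F$ define a perfect matching $\sigma_F$ on the other eight points. Let $F$ be the union of two edges of a member of $\mathcal P$, and let $\tau$ consist of its other four edges. The pair $(F,\tau)$ can be read off from a member of $\mathcal U$, so the cycle type of $\sigma_F\cup\tau$ is the same for all choices. (A common edge counts as a $2$-cycle.) Switching two edges of $\tau$ from different cycles merges those cycles. Hence $\sigma_F\cup\tau$ is always an $8$-cycle. Moreover, of the two switches of two edges of $\tau$, exactly one lies in $\mathcal P$, namely the one that reverses a segment of this cycle.

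Each member of $\mathcal U$ therefore arises from exactly two members of $\mathcal P$, and each member of $\mathcal P$ gives $60$ members of $\mathcal U$. So $|\mathcal U|=30|\mathcal P|$. Segment reversals connect all $2^3\cdot3!=48$ matchings $\tau$ for which $\sigma_F\cup\tau$ is an $8$-cycle, and all $495$ sets $F$ occur because $Y$ is $4$-transitive. There are four ways to split $F$ into parts of sizes $3$ and $1$, so
\[
|\mathcal U|\ge495\cdot48\cdot4=95040=|M_{12}|.
\]
Equality must hold, so the stabiliser of a member of $\mathcal P$ has order $30$. Every group of order $30$ has an element of order $15$, but $M_{12}$ has none.
\end{proof}

We now have a homomorphism $X_J\to\Sym(J)=\Aut(A_n)$ whose image contains $A_n$. Extend it to a subgroup $X_S\ge X_J$, for a block $S\supseteq J$, in such a way that it extends no further. For the rest of this section, $\ell$ is the number of translates of $J$ in $S$. Relabel the entries as in Section \ref{groups}. Then $S$ becomes an $\ell\times n$ array whose rows are translates of $J$, and
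\[
X(S)\le(S_q\wr S_\ell)\times S_n,
\]
where $S_n$ permutes the columns. We call the translates of $S$ \emph{grids}.

\begin{lemma}\label{grid}
We have $n=\lambda q^\ell$ for some integer $\lambda$, and $\pi_S(C)\subseteq\Fact(\ell,\lambda,q)$. Every swap in $S$ is a transposition of two columns.
\end{lemma}

\begin{proof}
For columns $u,w$ of an array, let $a(u,w)$ be the number of rows in which they agree, and let $a_i(u,w)$ be the number of such rows other than row $i$. Columns in different positions are counted separately even if they are equal. The polynomial $E(z)=\sum z^{a(u,w)}$, summed over unordered pairs of columns, is $X(S)$-invariant. So it is constant on $O=\pi_S(C)$ and on $O_1$.

In an array of $O$, changing the symbol $u_i$ of column $u$ to $b$ adds $(z-1)R(z)$ to $E(z)$, where
\begin{equation}\label{R}
R(z)=\sum_{w:\ w_i=b}z^{a_i(u,w)}-\sum_{w\ne u:\ w_i=u_i}z^{a_i(u,w)}.
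\end{equation}
Every move from $O$ gives a neighbour, so $R$ is independent of the array and of $u$, $i$ and $b$. Performing a swap of $u_i$ and $v_i$ as two successive changes adds $(z-1)(2R(z)-2z^{a_i(u,v)})$ to $E(z)$. This must be zero. Hence $R(z)=z^d$ for some $d\le\ell-1$, and $a_i(u,v)=d$ for every swap.

Let $f(u)$ be the multiplicity of $u\in Q^\ell$ as a column, and let $u'$ be $u$ with $u_i$ changed to $b$. The coefficient of $z^{\ell-1}$ in \eqref{R} is $f(u')-f(u)+1$. If $d=\ell-1$, then $f(u')=f(u)$ whenever $f(u)>0$. So $f$ is constant, and the lemma follows.

Suppose that $d<\ell-1$. Then $f(u')=f(u)-1$ whenever $f(u)>0$. If $f(u)\ge2$, we could apply this to $u'$ as well and obtain a contradiction. So the columns are distinct. Let $d'$ be the largest value of $a(u,w)$ for two columns of the array. Then $1\le d'<\ell$, since $n>q$. The second sum in \eqref{R} never has a term $z^{d'}$, whereas the first has one for suitable $u$, $i$ and $b$. Therefore $d'=d$.

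Call two columns \emph{near} if they agree in exactly $d$ rows. The coefficient of $z^d$ in \eqref{R} shows that, for each $u$, each $i$ and each $b\ne u_i$, exactly one column near $u$ has $b$ in row $i$. So, in every array of $O$, each column $u$ is near exactly $\ell(q-1)/(\ell-d)$ others. Moreover, the multiset of their symbols in row $i$ is determined by $u_i$.

Since $d\ge1$, there are near columns $u,w$ and a row $i$ with $u_i=w_i$. Use ($*$) to swap $u_i$ with some $v_i\ne u_i$. Afterwards $u$ is no longer near $w$. The only other altered column is $v$, so $v$ must have become near $w$. In each row $j\ne i$, the multiset of symbols of the columns near $w$ is unchanged. This forces $u_j=v_j$. Hence $d=a_i(u,v)=\ell-1$, a contradiction.
\end{proof}

\begin{proposition}\label{factorial}
$C$ is equivalent to $\Prod_t(\Fact(\ell,\lambda,q))$, where $t$ is the number of grids.
\end{proposition}

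\begin{proof}
Apply Lemma \ref{full} to the set of grids, with $A_n$ as the simple group. Here $G(\Sigma)$ is the group induced on the set of all columns of the grids in $\Sigma$.

Suppose that the set of grids is not full. We obtain a block $\Sigma$ of $g$ grids such that $P=G(\Sigma)$ is primitive of some degree $r\le g$, and its point stabiliser has $A_n$ as a composition factor. By Lemma \ref{size}(i), the projection of $C$ onto these grids has at least $(q!)^{p\ell g}$ words. It is an orbit of a group of order at most $((q!)^\ell\ell!)^g|P|$. Since $q^{\ell-1}$ divides $p$, we have $\ell\le p$. Therefore
\[
|P|\ge\bigl((q!)^{p-1}/p\bigr)^{\ell g}>(n+1)^r,
\]
using $(q!)^{p-1}>p(pq+1)$ for $p\ge2$ and $q\ge5$. By Theorem \ref{maroti}, $P\ge A_r$. Hence $r=n+1$, and $|P|\le r!<(n+1)^r$, a contradiction.

So the set of grids is full. The kernel of $X$ on grids lies in $(S_q\wr S_\ell)^t\times S_n^t$, and its projection to $S_n^t$ contains $A_n^t$. Since $n>\max\{q,\ell\}$, the group $A_n$ is not a section of $(S_q\wr S_\ell)^t$. By Goursat's Lemma, $X$ contains $A_n^t$, acting by column permutations alone.

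By ($*$) and Lemma \ref{grid}, for each codeword and each grid, some transposition of columns of that grid gives another codeword. Thus $C$ is invariant under $S_n^t$. This group is transitive on $\Prod_t(\Fact(\ell,\lambda,q))$, which contains $C$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{noK}}\label{proofs}

The converse assertions of Theorem \ref{main} were proved in Section \ref{examples}.

\subsection{Minimum distance at most three}
Assume that $\delta\le3$, and that either $K\ne1$ or $C$ contains no line. The second condition is automatic if $\delta\ge2$. By Proposition \ref{diagonal}, either $C$ is a product of flag codes, and then $\delta=1$, or there is a diagonal block $J$ of size $k\ge2$. Choose $J$ minimal and apply Lemma \ref{pattern}.

In case (ii) of that lemma, $C=\Prod_{m/k}(\Inj(k,q))$ and $\delta=1$.

In case (i), $k$ divides $\delta$, so $\delta=k\in\{2,3\}$. If $k=2$, every neighbour is adjacent to a second codeword. If $k=3$, then $X$ is transitive on moves. In both cases, changing the constant value of a codeword on any one translate of $J$ gives another codeword. So $C=\Prod_{m/k}(\Rep(k,q))$.

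In case (iii), $C$ is a frequency permutation array, so $\delta\ge2$. If $\delta=2$, then Section \ref{two} shows that $C$ is a product of factorial codes.

This proves Theorem \ref{main}(i),(ii) and Theorem \ref{noK}(i)--(iii).

\subsection{Minimum distance at least three, with $K\ne1$}
We return to the notation of \eqref{rho} and \eqref{N}. Let $\alpha^1,\dots,\alpha^r$ represent the $N$-orbits on $C$. For $i\in M$, put $u(i)=(\alpha_i^1,\dots,\alpha_i^r)$, a vertex of $\Lambda$, and let $D=\{u(i):i\in M\}$. Then $D$ meets every component of $\Lambda$.

Let $x\in X$. There are $\sigma\in S_r$ and $h_1,\dots,h_r\in N$ with $(\alpha^s)^x=(\alpha^{s^\sigma})^{h_s}$ for all $s$. Put $g_s=\rho(x)h_s^{-1}$ and $w=(g_1,\dots,g_r)\sigma\in W$. By \eqref{rho},
\[
u(i^x)=u(i)^w\qquad\text{for all }i\in M.
\]
So $w\in W_D$. As $X$ is transitive on $M$, every member of $D$ equals $u(i)$ for the same number $\mu$ of entries $i$. Hence $C$ is equivalent to $\Rep_\mu(D^*)$.

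Now let $(u(i),s,b)$ and $(u(i'),s',b')$ be moves from $D$. Since $\delta\ge3$, some $x\in X$ maps $(\alpha^s,i,b)$ to $(\alpha^{s'},i',b')$. For this $x$ we have $s^\sigma=s'$, and we may take $h_s=1$. Then $w$ maps the first move from $D$ to the second. Thus $D$ is admissible.

It remains to prove the last sentence of Theorem \ref{main}(iii). If $|J_0|=1$, then $T^\ell\le X$, and the first part of the proof of Proposition \ref{diagonal} gives $\delta=1$. So $k=|J_0|\ge2$. By Lemma \ref{pattern}, either $C$ is a frequency permutation array or $C\subseteq\Prod_{e\ell}(\Rep(k,q))$.

Consider the second possibility. If $e=1$, or if case (a) of Section \ref{groups} holds, then $N$ is transitive on this product. So $C$ is the whole product and $k=\delta$. Suppose that $e=2$ and case (b) holds. Given a move $(\alpha,i,b)$, ask whether $b$ is incident with the constant value of $\alpha$ on the other half of the translate of $U$ containing $i$. The answer is $X$-invariant. Both answers occur, because the designs have block size between $2$ and $q-2$. This contradicts transitivity on moves, and Theorem \ref{main} is proved.\qed

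\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $C$ is not a product of copies of $\Rep(2,q)$. By the above, all codewords are balanced on the translates of a diagonal block $J$. Take distinct symbols $a,a',b,b'$. Within $J$, change one $a$ and one $a'$ of a codeword, either both to $b$, or to $b$ and $b'$ respectively. Both results lie in $C_2$. The sum of $\Phi$ over the translates of $J$ increases by $6$ in the first case and by $4$ in the second. So $C_2$ is not an $X$-orbit. Finally, $t\ge2$ because $\Rep(2,q)$ has covering radius $1$.
\end{proof}

\section{An example with minimum distance four}\label{another}

Let $q\ge5$ be odd and put $m=q+1$. In the model of $H(m,q)$ from Lemma \ref{natural}, let $C$ be the set of fixed-point-free involutions, and let $X=S_m$. Then $\delta=4$ and $X_1^Q=S_q$. The stabiliser $S_2\wr S_{m/2}$ of a codeword is transitive on the ordered pairs of distinct points that this codeword does not interchange. So $X$ is transitive on moves, and $C$ is alphabet almost simple $X$-neighbour transitive.

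As $q$ does not divide $m$, the code is not equivalent to a frequency permutation array. Its size $q(q-2)\cdots3\cdot1$ is not a power of $q$, so it is not equivalent to a product of repetition codes. This completes the proof of Theorem \ref{noK}. By Theorem \ref{main}, even the full automorphism group of $C$ meets $B$ trivially.

\end{document}
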